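# Dissecting involutions of arbitrary symmetric spaces and of homogeneous spaces of reductive groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An involution $\sigma$ of a connected manifold $M$ is *dissecting* if $M\setminus M^\sigma$ is disconnected. It is a *reflection* if, at some fixed point, the fixed space of its differential is a hyperplane.

**Known results.** Neeb and Ólafsson [NO] proved that an *irreducible* symmetric space with a dissecting involutive automorphism is, *up to coverings*, a component of a nondegenerate quadric. Irreducible means that the symmetric Lie algebra $(\mathfrak g,\tau)$ has no nontrivial $\tau$-stable ideal. In Riemannian geometry, totally geodesic hypersurfaces were determined for irreducible symmetric spaces by Chen and Nagano [CN], and for simply connected homogeneous spaces by Nikolayevsky [Ni]. These are the strongest results I know of. Each assumes either an irreducible symmetric space or an invariant Riemannian metric.

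**New results.** We remove the three restrictions in [NO]: irreducibility, working up to coverings, and symmetry.

* **Theorem 1** describes all simply connected symmetric spaces with a dissecting involutive automorphism. It assumes no irreducibility, semisimplicity or invariant metric. There are four types, and the theorem of [NO] is the irreducible part of the first.
* **Theorem 2** gives a sharper form for pseudo-Riemannian symmetric spaces. Besides products with a space form there is one further family. It contains indecomposable spaces that are neither solvable nor semisimple.
* **Theorem 3** decides, for every connected symmetric space, whether a reflection is dissecting.
* **Theorem 4** determines the irreducible semisimple symmetric spaces with a totally geodesic hypersurface, which may be degenerate.
* **Theorem 5** classifies dissecting involutions normalizing a transitive reductive group on a simply connected manifold. The isotropy group is arbitrary. **Corollary 6** treats primitive actions of arbitrary Lie groups.

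Theorems 1, 2 and 5 contain arbitrary lower-dimensional data. This is unavoidable, since $\mathbb R\times M'$ has a dissecting involution for every $M'$.

All vector spaces and Lie algebras are real and finite-dimensional. We use the following result throughout.

**Fact** ([AKLM, Lemma 2.7, Theorem 2.8]; [NO, Theorem 2.2]). If $\sigma$ is a dissecting involution, then every component of $M^\sigma$ is a hypersurface, and $M\setminus M^\sigma$ has two components $M_\pm$, exchanged by $\sigma$. A reflection of a simply connected manifold is dissecting, and its fixed set, called its *wall*, is a connected hypersurface.

## 2. Arbitrary symmetric spaces

A *Lie triple system* (LTS) is a vector space $T$ with a trilinear product that is skew in the first two variables, has zero cyclic sum, and makes every $L(x,y)=[x,y,\cdot]$ a derivation. An ideal is a subspace $I$ with $[I,T,T]\subset I$. The $(-1)$-eigenspace of an involution of a Lie algebra is an LTS under $[[x,y],z]$.

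Pointed simply connected symmetric spaces form a category equivalent to that of Lie triple systems [Lo]. By the Fact, we must therefore classify pairs $(T,\sigma)$ in which the automorphism $\sigma$ is a linear reflection.

### Two models

For a symmetric bilinear form $\beta$ on $U$, possibly degenerate, let $\mathcal Q(U,\beta)$ be $U$ with the product
$$[x,y,z]=\beta(y,z)x-\beta(x,z)y .$$
This is the LTS of the quadric $t^2-\beta(u,u)=1$ in $\mathbb R\oplus U$.

For any bilinear form $b$, put
$$\omega(x,y)=b(y,x)-b(x,y),\qquad K_l=\{x:b(x,\cdot)=0\},\qquad K_r=\{x:b(\cdot,x)=0\}.$$

For $n\ge1$, let $\mathcal P_n\subset\mathfrak{sl}_{n+1}(\mathbb R)$ consist of the matrices
$$x=(x',x'')=\begin{pmatrix}0&x''^{\top}\\ x'&0\end{pmatrix},\qquad x',x''\in\mathbb R^n .$$
This is the LTS of $SL_{n+1}(\mathbb R)/GL_n(\mathbb R)$. It is simple, because an ideal $I$ gives the ideal $I+[I,\mathcal P_n]$ of $\mathfrak{sl}_{n+1}(\mathbb R)$. Put $b_n(x,y)=x'\cdot y''$. With $b=b_n$, matrix multiplication gives
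$$\begin{aligned}
[x,y,z]'&=b(z,y)x'-b(z,x)y'-\omega(x,y)z',\\
[x,y,z]''&=b(y,z)x''-b(x,z)y''+\omega(x,y)z''.
\end{aligned}\tag{P}$$

Call a bilinear form $b$ on an LTS $V$ *standard* if it is one of the following:

* the pull-back of a nondegenerate $\beta$ under a surjective homomorphism $V\to\mathcal Q(U,\beta)$;
* the pull-back of $b_n$ under a surjective homomorphism $V\to\mathcal P_n$.

### The classification

Let $V$ be an LTS, $b$ a bilinear form on $V$, and $A\in\operatorname{End}V$. Define $T(V,b,A)=V\oplus\mathbb Re$ by extending the product of $V$, skew-symmetrically in the first two variables, by
$$[e,u,v]=b(u,v)e,\qquad [u,v,e]=\omega(u,v)e,\qquad [u,e,e]=Au .$$
Let $\sigma$ be $1$ on $V$ and $-1$ on $e$. By parity and the cyclic identity, every LTS with a reflection has this form.

Write $Z(V)=\{z:[z,V,V]=0\}$, and let $C(V)$ be the span of the elements
$$c(x,y,z)=[x,y,z]-b(z,y)x+b(z,x)y+\omega(x,y)z .$$

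**Theorem 1.** *The simply connected symmetric spaces with a dissecting involutive automorphism are exactly those whose pair $(T,\sigma)$ has one of the following four mutually exclusive types.*

**(I)** *$T=\mathcal Q(U,\beta)\times T'$, with $\operatorname{rank}\beta\ge2$ and $T'$ arbitrary. Here $\sigma$ is the orthogonal reflection in a non-null vector on $U$ and the identity on $T'$.*

**(II)** *$T=T(V,0,A)$, with $V$ arbitrary and $A$ any linear map $V/[V,V,V]\to Z(V)$.*

**(III)** *$T=T(V,b,0)$, with $b\neq0$ standard.*

**(IV)** *$T=T(V,b,A)$, constructed as follows. Take an LTS $V'$ with a standard form $b\ne0$, and any subspace $N\subset V'$ with $C(V')\subset N\subset K_l$. Make $J=V'/N$ a $V'$-module by*
$$[\bar u,v,w]=b(v,w)\bar u-b(u,w)\bar v.\tag{M}$$
*Let $V$ be any extension of $V'$ by this module. Pull $b$ back to $V$, and let $A$ be the composite $V\to V'\to J\subset V$.*

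An extension means an LTS $V$ with an ideal $J$ such that $V/J=V'$ and the products $[J,V,V]$ are given by (M). We show below that the split extension always exists. The extensions are therefore parametrized by a vector space of cocycles, as in [Ya].

**Lemma 2.1.** *$T(V,b,A)$ is an LTS if and only if the following identities hold in $V$:*

1. $b([x,y,u],v)+b(u,[x,y,v])=0$;
2. $b(u,[x,y,z])=b(y,z)b(u,x)-b(x,z)b(u,y)+\omega(x,y)b(u,z)$;
3. $[Au,v,w]=b(v,w)Au-b(u,w)Av$;
4. $A\,C(V)=0$;
5. $b(u,Av)+b(Au,v)=2b(v,Au)$.

*Proof.* Skew-symmetry and the cyclic identity hold by construction. Because of them, it suffices to test the derivation property on products of the shapes $[V,V,V]$, $[e,V,V]$ and $[V,e,e]$.

The operator $L(e,u)$ sends $v$ to $b(u,v)e$ and $e$ to $-Au$. Its derivation property on the three shapes is (2), (3) and (5), respectively.

For $x,y\in V$, the operator $L(x,y)$ multiplies $e$ by $\omega(x,y)$. The first shape imposes nothing, the second gives (1), and the third gives
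$$[x,y,Az]=A[x,y,z]+2\omega(x,y)Az .$$
By (3) and the cyclic identity, the left side equals $\omega(x,y)Az-b(z,x)Ay+b(z,y)Ax$. So, given (3), this last condition is (4). ∎

**Lemma 2.2.** *A form $b\ne0$ satisfies (1) and (2) if and only if it is standard. In that case $C(V)\subset K_l$.*

*Proof.* Let $n=\operatorname{rank}b$. Choose coordinates $x'$ on $V/K_l$ and $x''$ on $V/K_r$ such that $b(x,y)=x'\cdot y''$. Put $\varphi(x)=(x',x'')\in\mathcal P_n$.

Identity (2) is the second line of (P). Given (2), identity (1) is the first line of (P), which says that $C(V)\subset K_l$. Thus (1) and (2) hold if and only if $\varphi$ is a homomorphism. In particular $b_n$ satisfies them. So does $\beta$ on $\mathcal Q(U,\beta)$, and hence so does every standard form.

Conversely, assume (1) and (2). If $b$ is symmetric, then (2) says that $V\to\mathcal Q(V/K_r,b)$ is a homomorphism.

If $b$ is not symmetric, we argue as in the familiar dichotomy between complex and totally real subspaces in complex space forms. In $\mathcal P_n$, formula (P) gives
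$$[x,y,x]=\bigl(b(x,y)-\omega(x,y)\bigr)x-b(x,x)y+3\omega(x,y)\,(0,x'').$$
Hence $(0,x'')\in\varphi(V)$ for every $x\in\varphi(V)$ outside the radical of $\omega|_{\varphi(V)}$. These $x$ span $\varphi(V)$. Both coordinate projections of $\varphi(V)$ are onto, so $\varphi(V)=\mathcal P_n$. ∎

**Proof of Theorem 1.** Type (I) is clearly an LTS with a reflection. Types (II)–(IV) satisfy (1)–(5), by Lemma 2.2 and their definitions.

To see that the split extension in (IV) exists, let $E=\mathbb Re\oplus J$. For $v\in V'$ define $X_v\in\mathfrak{sl}(E)$ by $X_ve=\bar v$ and $X_v\bar u=b(u,v)e$. By (P), (2) and $C(V')\subset N$, the map $v\mapsto X_v$ is a homomorphism $V'\to\mathcal P_{\dim J}$. The reflection in $e$ induces an involution of $\mathfrak{sl}(E)\ltimes\Lambda^2E$ with $(-1)$-eigenspace $\mathcal P_{\dim J}\oplus(e\wedge J)$. In this LTS,
$$[e\wedge\bar u,X_v,X_w]=X_wX_v(e\wedge\bar u)=e\wedge\bigl(b(v,w)\bar u-b(u,w)\bar v\bigr).$$
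Its fibre product with $V'$ over $\mathcal P_{\dim J}$ is the split extension.

Now let $T=T(V,b,A)$ be any LTS. If $b=0$, then (3) and (4) give type (II). Assume $b\neq0$, so that $b$ is standard. By (3), $J:=AV$ is an ideal of $V$. We claim that for some $\lambda\in\mathbb R$,
$$b(Au,v)=b(u,Av)=\lambda b(u,v),\tag{6}$$
and that $\lambda=0$ if $b$ is not symmetric.

Suppose $b$ is symmetric. Comparing (2) and (3) gives $b(u,w)Av\equiv b(Au,w)v$ modulo $K_r$. Choosing $u,w$ with $b(u,w)=1$ yields (6).

Suppose $b$ is not symmetric, and let $\varphi:V\to\mathcal P_n$ be the surjection above. For $u\in K_l$, (3) shows that $\mathbb R\,Au$ is an ideal. Since $\mathcal P_n$ is simple of dimension $2n\ge2$, we get $\varphi(Au)=0$. The ideal $\varphi(J)$ therefore has dimension at most $\dim V/K_l=n$, so it is zero. This gives (6) with $\lambda=0$.

By (3) and (6),
$$0=[Au,Au,w]=b(u,w)(\lambda Au-A^2u).$$
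The vectors outside $K_l$ span $V$, so $A^2=\lambda A$.

*Case $\lambda\ne0$.* Then $b$ is symmetric, $V=J\oplus\ker A$, and $\ker A\subset K_l=K_r$. By (4), $\ker A$ is an ideal of $V$, and hence of $T$. By (3), $U=J\oplus\mathbb Re$ is an ideal of $T$. Its product is that of $\mathcal Q(U,\beta)$, where $\beta|_J=b|_J$, $\beta(J,e)=0$ and $\beta(e,e)=\lambda$. This is type (I).

*Case $A=0$.* This is type (III).

*Case $\lambda=0$, $A\ne0$.* Then $J\subset K_l\cap K_r\cap\ker A$. So $b$ descends to $V'=V/J$, where it is standard by Lemma 2.2. Put $N=\ker A/J$. Identity (4) gives $C(V')\subset N$. Applying (3) to $u\in\ker A$ gives $N\subset K_l$. Finally, $A$ identifies $V'/N$ with $J$, and (3) becomes (M). This is type (IV).

The four types are distinguished by whether $b$ vanishes and, if it does not, by whether $A$ is non-nilpotent, zero, or nonzero and nilpotent. ∎

The subspace $\mathbb Re+AV$ is always an ideal of $T$, and $V$ is an ideal in type (II). So a simple $T$ of dimension at least two has type (I), with $T'=0$ and $\beta$ nondegenerate. This recovers the theorem of [NO] without using the classification of simple Lie algebras.

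## 3. Pseudo-Riemannian symmetric spaces

A *metric Lie algebra* is a Lie algebra with an invariant nondegenerate symmetric form. Together with an isometric involution $\tau$, it defines a simply connected pseudo-Riemannian symmetric space with tangent space $\mathfrak q=\mathfrak g^{-\tau}$. Every such space arises from its transvection algebra, for which $\mathfrak g^\tau=[\mathfrak q,\mathfrak q]$. Isometries fixing the base point act on this algebra by isometric automorphisms commuting with $\tau$ (see [KO]).

We use the double extension of Medina and Revoy [MR], with the following data:

* a nondegenerate quadratic space $E$ with $\dim E\ge2$, on which $\tau$ is the reflection in a non-null vector $e$; we put $\mathfrak s=\mathfrak{so}(E)$, with the induced involution;
* any metric Lie algebra $\mathfrak d$ with an isometric involution $\tau$ and a $\tau$-equivariant action of $\mathfrak s$ by skew derivations;
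* a number $t\in\mathbb R$.

Let $\mathfrak a=\mathfrak d\oplus E$ be the orthogonal direct sum, with $E$ abelian. Put
$$\mathfrak g=\mathfrak s\ltimes(\mathfrak a\oplus\mathfrak s^*).\tag{D}$$
Here $\mathfrak s^*$ is the coadjoint module and is central in $\mathfrak a\oplus\mathfrak s^*$. The remaining bracket and the metric are
$$[a,a']=[a,a']_{\mathfrak a}+\bigl(X\mapsto\langle Xa,a'\rangle\bigr),$$
$$\langle X+a+\phi,\;Y+a'+\phi'\rangle=t\operatorname{tr}(XY)+\langle a,a'\rangle+\phi(Y)+\phi'(X).$$
This is a metric Lie algebra with an isometric involution $\tau$. Let $\sigma$ be $-1$ on $E$ and $1$ on the other summands. It is an isometric automorphism, and $\mathfrak q^{-\sigma}=\mathbb Re$.

**Theorem 2.** *The simply connected pseudo-Riemannian symmetric spaces with a dissecting isometric involution are exactly the following.*

**(a)** *$\mathbb R\times M'$, with the reflection of the first factor.*

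**(b)** *$\widetilde Q\times M'$, where $\widetilde Q$ is the universal cover of a component of a nondegenerate quadric of dimension at least two, with the lift of an orthogonal reflection.*

**(c)** *The spaces defined by (D).*

*In (a) and (b), $M'$ is an arbitrary simply connected pseudo-Riemannian symmetric space.*

*Proof.* These involutions are dissecting by the Fact.

Conversely, let $\mathfrak g$ be the transvection algebra, and write $\mathfrak q=V\oplus\mathbb Re$ for the eigenspaces of $\sigma$. Put $\mathfrak l=\mathfrak g^\sigma$ and
$$E=\mathfrak g^{-\sigma}=\mathbb Re\oplus E_+,\qquad E_+=[e,V].$$
The spaces $\mathfrak l$ and $E$ are nondegenerate, and $\tau|_E$ is the reflection in $e$.

Let $\pi:\mathfrak l\to\mathfrak{so}(E)=\Lambda^2E$ be the adjoint action, and let $\mathfrak k=\ker\pi$. For $v\in V$, the operator $\pi(v)$ anticommutes with $\tau$, and $\pi(v)e$ runs through $E_+$. Hence $\pi(V)=e\wedge E_+$. This subspace generates $\mathfrak{so}(E)$, so $\pi$ is onto. The identity $\langle X,[a,a']\rangle=\langle\pi(X)a,a'\rangle$ shows that the ideal $\mathfrak i=[E,E]$ of $\mathfrak l$ is the orthogonal space of $\mathfrak k$ in $\mathfrak l$.

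If $\dim E=1$, then $E$ is central and nondegenerate, which gives (a).

Let $\dim E\geq2$. Then $\mathfrak{so}(E)$ is absolutely irreducible under its adjoint action together with $\tau$. Indeed, its complexification is one-dimensional or simple, except when $\dim E=4$, where $\tau$ exchanges the two simple ideals. Hence $\pi(\mathfrak i)$ is $\mathfrak{so}(E)$ or $0$.

Suppose $\pi(\mathfrak i)=\mathfrak{so}(E)$. By dimension, $\mathfrak l=\mathfrak k\oplus\mathfrak i$. So $\mathfrak g$ is the orthogonal sum of the $\tau$-stable ideals $\mathfrak k$ and $\mathfrak i\oplus E$. By Schur's lemma, the bracket $\Lambda^2E\to\mathfrak i\cong\mathfrak{so}(E)$ is a nonzero multiple of the usual identification. Thus $\mathfrak i\oplus E\cong\mathfrak{so}(E\oplus\mathbb Rf)$ for a suitable value of $\langle f,f\rangle\ne0$, with $\tau$ and $\sigma$ induced by the reflections in $e$ and $f$. This is (b).

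Suppose $\mathfrak i\subset\mathfrak k$. We first choose a $\tau$-stable subalgebra $\mathfrak s$ complementary to $\mathfrak k$ in $\mathfrak l$. If $\dim E=2$, take a suitable line in $V$. Otherwise take a $\tau$-stable Levi subalgebra of $\mathfrak l$, which exists by [Mo], and in it the ideal complementary to $\ker\pi$.

The metric identifies the isotropic space $\mathfrak i$ with $\mathfrak s^*$. Let $\mathfrak d$ be the orthogonal complement of $\mathfrak s\oplus\mathfrak i$ in $\mathfrak l$. It is stable under $\mathfrak s$ and $\tau$, and $\mathfrak k=\mathfrak d\oplus\mathfrak i$. Give $\mathfrak d$ the bracket of $\mathfrak k/\mathfrak i$.

We have $[\mathfrak k,E]=0$ and $\langle[\mathfrak i,\mathfrak k],\mathfrak l\rangle=\langle\mathfrak i,[\mathfrak k,\mathfrak l]\rangle=0$. So $\mathfrak i$ is central in $\mathfrak k\oplus E$. By invariance of the metric, the $\mathfrak i$-component of $[a,a']$, for $a,a'\in\mathfrak d\oplus E$, is $X\mapsto\langle Xa,a'\rangle$. By Schur's lemma, the metric on $\mathfrak s$ is a multiple of the trace form. This is (D). ∎

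**Example.** Take $\mathfrak d=0$ and $\dim E=k+1$. Then $\mathfrak q=U\oplus\mathbb Re\oplus U^*$ with $U=\mathfrak s^{-\tau}$, and the signature is $(k+1,k)$ or $(k,k+1)$.

This space is indecomposable. The holonomy operators $L(e,u)$, $u\in U$, send $v\in U$ to $b(u,v)e$, with $b$ nondegenerate on $U$. They kill $U^*$, and their values at $e$ fill $U^*$. So any invariant subspace not contained in the isotropic space $U^*$ contains $U^*$, and there is no nontrivial invariant orthogonal splitting. For $k\ge2$, the LTS $\mathfrak q$ has the simple quotient $U$ and the abelian ideal $U^*$, so it is neither solvable nor semisimple.

## 4. Spaces that are not simply connected

Let $M=\widetilde M/\Gamma$ be a connected symmetric space, where $\widetilde M$ is the universal cover. Let $\sigma$ be an involutive automorphism that is a reflection at a point $o$. Let $\tilde\sigma$ be its lift fixing a point above $o$, with half-spaces $\widetilde M_\pm$. Put
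$$\Gamma_+=\{\delta\in\Gamma:\delta\widetilde M_+=\widetilde M_+\}.$$

**Theorem 3.** *The involution $\sigma$ is dissecting if and only if $\Gamma=\Gamma_+\times\langle\gamma\rangle$ for some $\gamma\in\Gamma$ such that $\gamma\tilde\sigma$ is a reflection. The case $\gamma=1$ is allowed.*

*Proof.* First, $\Gamma$ is abelian. Write $M=G/H$, where $G$ is the universal cover of the transvection group. Then $h\mapsto h^{-1}\tau(h)$ maps $H$ into the centre of $G$, and is therefore a homomorphism. The fixed group of an involution of a simply connected Lie group is connected [Lo, Ch. IV]. So the kernel is $H_0$, and $\Gamma\cong H/H_0$ is abelian.

Consider the walls of all reflections in the coset $\Gamma\tilde\sigma$. They are disjoint and locally finite, because $\Gamma$ acts freely and properly. Form the graph whose vertices are the components of their complement, called chambers, and whose edges are the walls. It is a tree, since every wall separates $\widetilde M$. The group generated by $\Gamma$ and $\tilde\sigma$ acts on it. Each reflection inverts its own edge, so the action is transitive on vertices.

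Suppose a chamber $C$ had three walls, with reflections $r_1,r_2,r_3$. The elements $r_1r_2$ and $r_1r_3$ of $\Gamma$ commute, so $r_2r_1r_3=r_3r_1r_2$. But the left side moves $C$ beyond the second wall and the right side moves it beyond the third. This is impossible. So the tree is a single edge or a bi-infinite line.

We claim that $\sigma$ is dissecting if and only if $\Gamma$ preserves the two-colouring of the tree. If it does, the colour classes project to disjoint open sets that are exchanged by $\sigma$ and whose complement is fixed pointwise. Conversely, let $\sigma$ be dissecting. By the Fact, every element of $\Gamma\tilde\sigma$ with a fixed point is a reflection. So the preimage of $M^\sigma$ is the union of the walls, and the preimages of $M_\pm$ give an invariant two-colouring.

The group $\Gamma_+$ preserves the colours, and so does any product of two reflections. This proves that the stated condition is sufficient.

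For necessity, suppose $\Gamma$ preserves the colours. If the tree is an edge, then $\Gamma=\Gamma_+$. If it is a line, let $\gamma\tilde\sigma$ be the reflection of an edge adjacent to that of $\tilde\sigma$. Then $\gamma$ translates the line by two steps. Being abelian, $\Gamma$ acts by translations. These have even length, and the kernel of the action is $\Gamma_+$. Hence $\Gamma=\Gamma_+\times\langle\gamma\rangle$. ∎

**Corollary.** *A connected irreducible symmetric space of dimension at least two has a dissecting involutive automorphism if and only if it is a covering space of a component $Q$ of a nondegenerate quadric $\{\beta(x,x)=1\}$.*

*Proof.* By Theorem 1 we may assume that $\widetilde M=\widetilde Q$ and that $\tilde\sigma$ lifts an orthogonal reflection. Let $\beta$ have signature $(p,q)$. The group $\Gamma$ centralizes the connected transvection group, and the isotropy algebra $\mathfrak{so}(x^\perp)$ determines $\pm x$. So $\Gamma$ lies in the deck group of $\widetilde Q$ over the image of $Q$ in projective space.

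If $p=1$, this deck group is trivial.

If $p\ge3$, then $\widetilde Q=Q$ and the deck group is $\{\pm1\}$. The element $-1$ exchanges the half-spaces, and $-\tilde\sigma$ is not a reflection. So the criterion of Theorem 3 holds exactly for $\Gamma=1$.

If $p=2$, then $\widetilde Q=\mathbb R\times\mathbb R^q$ with $q\ge1$. The deck group is generated by $c(t,y)=(t+\pi,-y)$, and $Q=\widetilde Q/\langle c^2\rangle$. In suitable coordinates, $\tilde\sigma$ changes the sign of $t$ or of $y_1$. Let $\Gamma=\langle c^k\rangle$ with $k\ne0$. In the first case $\Gamma_+=1$, and $c^{\pm k}\tilde\sigma$ is a reflection exactly when $k$ is even. In the second case $\gamma$ must be $1$, and $\Gamma=\Gamma_+$ exactly when $k$ is even. ∎

## 5. Totally geodesic hypersurfaces

Totally geodesic hypersurfaces through the base point of a symmetric space correspond to hyperplanes that are Lie triple subsystems. The new case of the next theorem is that of a degenerate hyperplane.

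**Theorem 4.** *Let $\mathfrak s$ be semisimple, and let $\sigma\neq1$ be an involution with no nontrivial stable ideal. Write $\mathfrak l=\mathfrak s^\sigma$ and $\mathfrak m=\mathfrak s^{-\sigma}$. Let $\mathfrak n\subset\mathfrak m$ be a hyperplane with $[[\mathfrak n,\mathfrak n],\mathfrak n]\subset\mathfrak n$. Then, up to isomorphism,*
$$\mathfrak s=\mathfrak{so}(W)\ \text{ or }\ \mathfrak{sl}(W),\qquad \sigma=\operatorname{Ad}r,\qquad \mathfrak n=\{X\in\mathfrak m:Xv=0\}.$$
*Here $\dim W\ge3$, $r$ is a linear reflection (orthogonal in the first case), and $v\ne0$ is fixed by $r$. Conversely, each such $\mathfrak n$ is a hyperplane and a subsystem.*

*Proof.* The converse holds because $\mathfrak mv$ is the $(-1)$-eigenline of $r$ and the annihilator of $v$ is a subalgebra.

Let $\kappa$ be the Killing form. The hypothesis on ideals implies that $\mathfrak l=[\mathfrak m,\mathfrak m]$ acts faithfully on $\mathfrak m$, and that $\mathfrak m$ is a simple LTS of dimension at least two. We use two standard observations.

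*(i) A $\kappa$-nondegenerate $\mathfrak l$-invariant subspace $\mathfrak m'\subset\mathfrak m$ is $0$ or $\mathfrak m$.* By invariance of $\kappa$, it commutes with its orthogonal complement in $\mathfrak m$. So $\mathfrak m'+[\mathfrak m',\mathfrak m']$ is a stable ideal.

*(ii) The pair $(\mathfrak s,\sigma)$ is determined by the quadratic space $(\mathfrak m,\kappa)$ and the subalgebra $\mathfrak l\subset\mathfrak{so}(\mathfrak m)$.* These data determine $\kappa|_{\mathfrak l}$. The identity $\kappa(Z,[a,c])=\kappa([Z,a],c)$ then determines the bracket on $\mathfrak m$.

Write $\mathfrak n=x^\perp$ with $x\in\mathfrak m$. For the pair $(\mathfrak{so}(W),\operatorname{Ad}r)$, every hyperplane of $\mathfrak m$ has the stated form. In that case it suffices to identify the pair.

**Step 1: $\kappa(x,x)\ne0$.** By its curvature symmetries, the tensor $\kappa([[a,b],c],d)$ vanishes when an odd number of its arguments equal $x$ and the others lie in $\mathfrak n$. So the reflection of $\mathfrak m$ in $x$ is an isometric automorphism of the LTS. Apply the proof of Theorem 2 to this reflection, with $(\mathfrak s,\sigma)$ in the role of $(\mathfrak g,\tau)$. Cases (a) and (c) would give an abelian ideal. So we are in case (b) with $\mathfrak k=0$, and $(\mathfrak s,\sigma)\cong(\mathfrak{so}(W),\operatorname{Ad}r)$.

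From now on $\kappa(x,x)=0$, so $x\in\mathfrak n$.

**Step 2: a grading.** For $a,c\in\mathfrak n$,
$$0=\kappa([[a,x],c],x)=-\kappa((\operatorname{ad}x)^2a,c).$$
Hence $(\operatorname{ad}x)^2\mathfrak n\subset\mathbb Rx$. Also $(\operatorname{ad}x)^2\mathfrak m\subset x^\perp=\mathfrak n$, so $\operatorname{ad}x$ is nilpotent.

By the graded Jacobson–Morozov theorem ([KR, Proposition 4], whose proof is valid over $\mathbb R$), there is an $\mathfrak{sl}_2$-triple $(h,x,y)$ with $h\in\mathfrak l$ and $y\in\mathfrak m$. Since $\kappa(x,y)\ne0$, we have $\mathfrak m=\mathfrak n\oplus\mathbb Ry$. It follows that $(\operatorname{ad}x)^2\mathfrak m=\mathbb Rx$, and that $(\operatorname{ad}x)^j\mathfrak s\subset\mathbb Rx$ for $j\ge3$.

Let $\mathfrak s_j=\mathfrak l_j\oplus\mathfrak m_j$ be the $j$-eigenspace of $\operatorname{ad}h$. The maps $(\operatorname{ad}x)^j:\mathfrak s_{-j}\to\mathfrak s_j$ are bijective. Therefore $\mathfrak s_j=0$ for $|j|\ge3$, and
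$$\mathfrak m_2=\mathbb Rx,\qquad\mathfrak m_{-2}=\mathbb Ry,\qquad\mathfrak n=\mathfrak m_{-1}\oplus\mathfrak m_0\oplus\mathfrak m_1\oplus\mathfrak m_2 .$$
By $\mathfrak{sl}_2$-theory,
$$\mathfrak l_1=[x,\mathfrak m_{-1}],\qquad \mathfrak l_2=[x,\mathfrak m_0],\qquad \mathfrak l_{-2}=[y,\mathfrak m_0].$$
By $\mathfrak{sl}_2$-theory and $\kappa$-duality, the four spaces $\mathfrak l_{\pm1},\mathfrak m_{\pm1}$ have the same dimension.

**Step 3: $\mathfrak m_0=0$ or $\mathfrak m_1=0$.** Let $a,c\in\mathfrak m_{-1}$ and $z\in\mathfrak m_0$. Then $[[a,z],c]\in\mathfrak n\cap\mathfrak m_{-2}=0$, so $\kappa([a,z],[c,x])=0$. Thus $[a,z]\in\mathfrak l_{-1}$ is orthogonal to $\mathfrak l_1$, and so $[\mathfrak m_0,\mathfrak m_{-1}]=0$. By duality, $[\mathfrak m_0,\mathfrak l_1]=0$.

Let $\mathfrak s_{\rm ev}$ and $\mathfrak s_{\rm odd}$ be the sums of the even and odd eigenspaces, and put $U=\mathfrak m_{-1}\oplus\mathfrak l_1$. Then $\mathfrak m_0$ kills $U$ and maps $\mathfrak s_{\rm odd}$ into $U$. The space $U$ is also stable under $x$, $y$ and $\mathfrak l_0$. Together with $\mathfrak m_0$, these generate $\mathfrak s_{\rm ev}$.

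The algebra $\mathfrak s_{\rm ev}$ is the fixed algebra of an involution, so it acts completely reducibly on $\mathfrak s$. An invariant complement of $U$ in $\mathfrak s_{\rm odd}$ is then also killed by $\mathfrak m_0$. So $\mathfrak m_0$ centralizes the $\sigma$-stable ideal $\mathfrak s_{\rm odd}+[\mathfrak s_{\rm odd},\mathfrak s_{\rm odd}]$. This ideal is $0$ or $\mathfrak s$, which proves the claim.

**Step 4: $\mathfrak m_1=0$.** Let $\mathfrak m'=\{z\in\mathfrak m_0:[x,z]=0\}$. This is the centralizer in $\mathfrak m$ of the $\mathfrak{sl}_2$-triple, so it is nondegenerate. It is $\mathfrak l_0$-stable because $[\mathfrak l_0,x]\subset\mathbb Rx$. The space $[\mathfrak l_2,\mathfrak m']\subset\mathbb Rx$ is orthogonal to $y$, hence zero. Likewise $[\mathfrak l_{-2},\mathfrak m']=0$. By (i), $\mathfrak m'=0$.

Consequently $\dim\mathfrak l_{\pm2}=\dim\mathfrak m_0$. So $\mathfrak l_2$ and $\mathfrak l_{-2}$ are the full weight spaces $x\wedge\mathfrak m_0$ and $y\wedge\mathfrak m_0$ of $\mathfrak{so}(\mathfrak m)$. Together with $h$ they generate $\mathfrak{so}(\mathfrak m)$, so $\mathfrak l=\mathfrak{so}(\mathfrak m)$. The same data arise from $\mathfrak{so}(\mathfrak m\oplus\mathbb Rf)$ with the reflection in $f$, for a suitable value of $\langle f,f\rangle\ne0$. By (ii), this identifies $(\mathfrak s,\sigma)$.

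**Step 5: $\mathfrak m_1\neq0$.** Now $\mathfrak m_0=0$ and $\mathfrak l_{\pm2}=0$. The spaces $\mathfrak m^\pm=\mathfrak m_{\pm1}\oplus\mathfrak m_{\pm2}$ are $\mathfrak l$-invariant, isotropic and dual to each other. So $\mathfrak l$ embeds in $\mathfrak{gl}(\mathfrak m^+)$. By dimension,
$$\mathfrak l_1=\operatorname{Hom}(\mathfrak m_1,\mathfrak m_2),\qquad \mathfrak l_{-1}=\operatorname{Hom}(\mathfrak m_2,\mathfrak m_1).$$
These generate $\mathfrak{sl}(\mathfrak m^+)$, and $h$ has positive trace on $\mathfrak m^+$. Hence $\mathfrak l=\mathfrak{gl}(\mathfrak m^+)$.

The same data arise from $\mathcal P_n\subset\mathfrak{sl}_{n+1}(\mathbb R)$, with $n=\dim\mathfrak m^+\ge2$ and $\mathfrak m^+=\{(u',0)\}$. By (ii), this identifies $(\mathfrak s,\sigma)$. Since $\mathfrak n\supset\mathfrak m^+$, we have $\mathfrak n=\{(u',u''):u''\cdot v=0\}$ for some nonzero $v\in\mathbb R^n$. This is the stated form. ∎

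## 6. Homogeneous spaces

Let $\mathfrak s,W,r,v$ be as in Theorem 4. Let $S$ be the simply connected group of $\mathfrak s$, with the induced involution $\sigma$. Let $P$ be the identity component of the stabilizer of $\mathbb Rv$, and define $\chi:P\to\mathbb R$ by $pv=e^{\chi(p)}v$. We also allow one flat model, with $S=\mathbb R$, $P=0$ and $\sigma=-1$.

| Model | $\mathfrak s$ | $v$ | $X=S/P$ is the universal cover of a component of | $\chi(P)$ |
|---|---|---|---|---|
| flat | $\mathbb R$ | none | the line | $0$ |
| metric | $\mathfrak{so}(p,q)$ | non-null | a quadric | $0$ |
| conformal | $\mathfrak{so}(p,q)$ | null | the space $\mathbb S^{p-1}\times\mathbb S^{q-1}$ of null rays | $\mathbb R$ |
| projective | $\mathfrak{sl}_n(\mathbb R)$ | nonzero | the space $\mathbb S^{n-1}$ of rays | $\mathbb R$ |

**Theorem 5.** *Let a connected Lie group $G$ with reductive Lie algebra act transitively and effectively on a simply connected manifold $M$. Let $\sigma$ be a dissecting involution normalizing $G$. Then, for one of these models, the universal cover of $G$ is $S\times G'$, and*
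$$M\cong S\times_PF,\qquad \sigma[g,f]=[\sigma(g),f].$$
*Here $F$ is a simply connected homogeneous space of $\chi(P)\times G'$, on which $P$ acts through $\chi$. Conversely, every such construction gives a dissecting involution.*

In the flat and metric models, $M=X\times F$. If $G$ is simple, then $F$ is a point or $\mathbb R$. In that case $M$ is the universal cover of a component of one of five spaces: a quadric, a null cone without its vertex, its space of rays, $\mathbb R^n\setminus\{0\}$, or $\mathbb S^{n-1}$ with the projective action.

*Proof.* The idea is to view the isotropy algebra inside the symmetric pair defined by $\sigma$. This extends the exchange of $\sigma$ and $\tau$ used in [NO].

Replace $G$ by its universal cover and choose the base point in $M^\sigma$. Then $M=G/H$ with $H$ connected. The algebra $\mathfrak h$ is $\sigma$-stable and contains no nonzero ideal of $\mathfrak g$. Put $\mathfrak m=\mathfrak g^{-\sigma}$. By the Fact, $\mathfrak n=\mathfrak h\cap\mathfrak m$ is a hyperplane in $\mathfrak m$. It is also a subsystem.

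*Reduction to one factor.* Write $\mathfrak m=\mathfrak z^-\oplus\bigoplus_i\mathfrak m^{(i)}$. Here $\mathfrak z^-$ is central in $\mathfrak g$, and the $\mathfrak m^{(i)}\neq0$ come from minimal $\sigma$-stable semisimple ideals. Since $\mathfrak h$ contains no nonzero ideal, $\mathfrak n\cap\mathfrak z^-=0$ and no $\mathfrak m^{(i)}$ lies in $\mathfrak n$.

Suppose some $\mathfrak m^{(i)}$ occurs together with another nonzero summand. Then $\mathfrak n$ projects onto $\mathfrak m^{(i)}$. Hence $\mathfrak n\cap\mathfrak m^{(i)}$ is an ideal of codimension one in the simple LTS $\mathfrak m^{(i)}$, which has dimension at least two. This is impossible.

Thus $\mathfrak g=\mathfrak s\oplus\mathfrak g'$, with $\sigma$ trivial on $\mathfrak g'$, and there are two cases. Either $\mathfrak s=\mathfrak m=\mathbb R$, or $(\mathfrak s,\sigma,\mathfrak n)$ is as in Theorem 4. In the first case $\mathfrak h\subset\mathfrak g'$, and we obtain the flat model.

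*The isotropy group.* In the second case, we claim that $\mathfrak n$ generates $\mathfrak s_v=\{X\in\mathfrak s:Xv=0\}$.

For $\mathfrak{so}(W)$, let $r$ be the reflection in $f$ and put $W_1=\{f,v\}^\perp$. Then $\mathfrak n=f\wedge W_1$, $[\mathfrak n,\mathfrak n]=\Lambda^2W_1$, and $\mathfrak s_v=\Lambda^2(v^\perp)$ is their sum.

For $\mathfrak{sl}(W)$, choose a basis $e_0,\dots,e_k=v$ with $r=\operatorname{diag}(-1,1,\dots,1)$. Then $\mathfrak n$ is spanned by the matrix units $E_{i0}$ and $E_{0j}$, for $1\le i\le k$ and $1\le j<k$. Together with their brackets $E_{ij}-\delta_{ij}E_{00}$, they span $\mathfrak s_v$. This proves the claim.

In both cases the common kernel of $\mathfrak s_v$ on $W$ is $\mathbb Rv$. An element of $\mathfrak h^\sigma$ normalizes $\mathfrak n$, and hence $\mathfrak s_v$. So its $\mathfrak s$-component preserves $\mathbb Rv$. Therefore
$$\mathfrak s_v\subset\mathfrak h\subset\mathfrak p\oplus\mathfrak g'.$$
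The group $\ker\chi$ has Lie algebra $\mathfrak s_v$. It is connected, because $P$ is connected and $\chi(P)$ is simply connected. Hence $\ker\chi\subset H\subset P\times G'$.

Put $F=(P\times G')/H$. It is the quotient of the simply connected group $\chi(P)\times G'$ by a closed connected subgroup, so it is simply connected. We have $M=S\times_PF$. Since $\chi\circ\sigma=\chi$, the map $[g,f]\mapsto[\sigma(g),f]$ is well defined. It fixes the base point and induces the given automorphism of $G$, so it equals $\sigma$.

*Converse.* The bundle $S\times_PF$ has simply connected base and fibre, so it is simply connected. The involution fixes the fibre over the base point of $X$ pointwise, and it acts on $\mathfrak s/\mathfrak p$ as a reflection. It is dissecting by the Fact. ∎

**Corollary 6.** *Let an arbitrary connected Lie group $G$ act transitively and effectively on a simply connected manifold $M$ of dimension at least two, with isotropy algebra $\mathfrak h$ maximal in $\mathfrak g$. Suppose a dissecting involution $\sigma$ normalizes $G$. Then one of the following holds.*

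* *$M=X$ is a metric, conformal or projective model, and $\mathfrak g=\mathfrak s$.*
* *$M=W$ is a vector space, $\sigma$ is a linear reflection, and $\mathfrak g=\mathfrak h\ltimes W$. Here $\mathfrak h$ is $\mathfrak{sl}(W)$, $\mathfrak{gl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{so}(W)\oplus\mathbb R$, the last two for a nondegenerate form.*

*Proof.* Choose the base point in $M^\sigma$. If $\mathfrak g$ is semisimple, Theorem 5 and maximality give $\mathfrak h=\mathfrak p\oplus\mathfrak g'$. Effectiveness then gives $\mathfrak g'=0$.

Otherwise $\mathfrak g$ has an abelian minimal ideal $W$, and maximality gives $\mathfrak g=\mathfrak h+W$. The centralizer of $W$ in $\mathfrak h$ is an ideal of $\mathfrak g$, so it is zero. Thus $\mathfrak g=\mathfrak h\ltimes W$ with $\mathfrak h\subset\mathfrak{gl}(W)$ irreducible. As $W$ is its own centralizer, it is the only minimal ideal, so it is $\sigma$-stable. Hence $M=W$, and $\sigma$ is a linear reflection, say with $\sigma e=-e$.

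Now $V=\mathfrak h^{-\sigma}$ is a subsystem of $\mathcal P_n$, where $n=\dim W-1$. The subspace $\mathbb Re+Ve$ is $\mathfrak h$-invariant, so $x\mapsto x'$ maps $V$ onto $\mathbb R^n$. The same argument in $W^*$ applies to $x\mapsto x''$.

If $b_n|_V$ is not symmetric, the proof of Lemma 2.2 gives $V=\mathcal P_n$. If it is symmetric, then $K_l=K_r=0$, so $V=\{(u,Bu)\}$ with $B$ symmetric and invertible. Accordingly, the ideal $V+[V,V]$ of $\mathfrak h$ is $\mathfrak{sl}(W)$ or $\mathfrak{so}(W)$. In either case its normalizer in $\mathfrak{gl}(W)$ is obtained by adding the scalars. ∎

## References

[AKLM] D. Alekseevsky, A. Kriegl, M. Losik, P. Michor, *Reflection groups on Riemannian manifolds*, Ann. Mat. Pura Appl. 186 (2007).

[CN] B.-Y. Chen, T. Nagano, *Totally geodesic submanifolds of symmetric spaces II*, Duke Math. J. 45 (1978).

[KO] I. Kath, M. Olbrich, *On the structure of pseudo-Riemannian symmetric spaces*, arXiv:math/0408249.

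[KR] B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971).

[Lo] O. Loos, *Symmetric Spaces I*, Benjamin, 1969.

[MR] A. Medina, P. Revoy, *Algèbres de Lie et produit scalaire invariant*, Ann. Sci. École Norm. Sup. 18 (1985).

[Mo] G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956).

[NO] K.-H. Neeb, G. Ólafsson, *Symmetric spaces with dissecting involutions*, arXiv:1907.07740.

[Ni] Y. Nikolayevsky, *Totally geodesic hypersurfaces of homogeneous spaces*, arXiv:1210.5015.

[Ya] K. Yamaguti, *On the cohomology space of Lie triple system*, Kumamoto J. Sci. Ser. A 5 (1960).
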